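\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newcommand{\qed}{\hfill$\square$\medskip}
\newcommand{\RR}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\TT}{\mathcal T}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\pf}{\noindent\textbf{Proof.} }
\newcommand{\step}[1]{\smallskip\noindent\textsl{Step~#1.} }
\begin{document}

\title{Large time classification and critical exponents for\\ a degenerate viscous Hamilton-Jacobi equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The large time behaviour of solutions to $\partial_t u=\Delta_p u+|\nabla u|^q$ in $\RR^N$ is classified for $p>2$ and $q>p-N/(N+1)$, for integrable Lipschitz data of arbitrary size, shape, and sign. If $q<p$, every solution approaches a Barenblatt solution, a self-similar solution to $\partial_t h=|\nabla h|^q$, or a unique compactly supported self-similar solution to the full equation. The last behaviour occurs exactly on the common boundary of the other two. Near this threshold, the final height and the final mass of non-negative solutions obey power laws with universal exponents. All non-negative solutions issuing from a point are also determined.
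\end{abstract}

\section{Introduction}

Let $N\ge1$, $p>2$, and $q>1$. The two terms driving the Cauchy problem
\begin{align}
\partial_t u&=\Delta_p u+|\nabla u|^q\,,\qquad (t,x)\in Q_\infty:=(0,\infty)\times\RR^N\,,\label{a1}\\
u(0)&=u_0\,,\label{a2}
\end{align}
have very different effects on a localized initial condition. The diffusion $\Delta_pu:=\dv(|\nabla u|^{p-2}\nabla u)$ preserves the mass $I$ and, acting alone, leads to the Barenblatt solution $\mathcal B_I$ with that mass \cite{KV88} (we set $\mathcal B_{-I}:=-\mathcal B_I$). The source term preserves the maximum $M$ and, acting alone, leads to
$$
h_M(t,x):=\left(M-(q-1)\,q^{-q/(q-1)}\,|x|^{q/(q-1)}\,t^{-1/(q-1)}\right)_+\,.
$$
The outcome of their competition is thus measured by
$$
M_\infty(u):=\lim_{t\to\infty}\|u(t)\|_\infty\quad\mbox{ and }\quad I_\infty(u):=\lim_{t\to\infty}\int u(t,x)\,dx\,.
$$

For $q<p$ and non-negative $u_0\in\mathcal C_0(\RR^N)\cap W^{1,\infty}(\RR^N)$, Lauren\c cot \cite{La09} proved that $\|u(t)-h_{M_\infty}(t)\|_\infty\to0$ as soon as $M_\infty>0$. He also showed that $M_\infty>0$ for every such $u_0\not\equiv0$ if $q\le q_\star:=p-N/(N+1)$, and for sufficiently large smooth data if $q\in(q_\star,p)$. This leaves undecided what the other solutions do when $q>q_\star$, and how the non-diffusive behaviour sets in. We answer both questions. Assume that
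\begin{equation}\label{a3}
p>2\,,\qquad q_\star<q<p\,,
\end{equation}
and put
$$
\alpha:=\frac{p-q}{2q-p}\,,\quad \beta:=\frac{q-p+1}{2q-p}\,,\quad \omega:=N\beta-\alpha>0\,,\quad m_\star:=\frac{N\beta}{\alpha}>1\,.
$$
Both \eqref{a1} and the $L^{m_\star}$-norm are invariant under the scaling
$$
\TT_ku(t,x):=k^\alpha\,u(kt,k^\beta x)\,,\qquad k>0\,.
$$
We take initial data of any sign in $X:=L^{m_\star}(\RR^N)\cap W^{1,\infty}(\RR^N)$, a space which contains all integrable Lipschitz functions.

\begin{thm}\label{th1}
Assume \eqref{a3}. There is a unique non-negative, compactly supported, continuous function $f\not\equiv0$ such that $U(t,x):=t^{-\alpha}f(xt^{-\beta})$ solves \eqref{a1}. For every $u_0\in X$, the solution $u$ to \eqref{a1}, \eqref{a2} has exactly one of the following behaviours as $t\to\infty$:
\begin{itemize}
\item[{\rm(D)}] $t^\alpha\|u(t)\|_\infty\to0$;
\item[{\rm(S)}] $t^\alpha\|u(t)-U(t)\|_\infty\to0$;
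\item[{\rm(H)}] $M_\infty>0$ and $\|u(t)-h_{M_\infty}(t)\|_\infty\to0$.
\end{itemize}
Assume in addition that $u_0\in L^1(\RR^N)$. In case {\rm(D)}, $I_\infty$ exists in $\RR$ and
\begin{equation}\label{a4}
\lim_{t\to\infty}\|u(t)-\mathcal B_{I_\infty}(t)\|_1=0\,.
\end{equation}
In case {\rm(S)}, there is $c>0$ such that
\begin{equation}\label{a5}
t^\alpha\|u(t)-U(t)\|_\infty=O(t^{-c})\,.
\end{equation}
\end{thm}

Diffusion and source remain in balance in case (S). This behaviour is exceptional and separates the other two. Given $u_0$, we denote by $u_\lambda$ the solution with initial condition $\lambda u_0$, $\lambda>0$.

\begin{thm}\label{th2}
Assume \eqref{a3}. The data leading to {\rm(D)} and to {\rm(H)} form two open subsets of $X$, and those leading to {\rm(S)} form the boundary of each of them. If $u_0\in X$ is positive somewhere, there is $\lambda_\star\in(0,\infty)$, depending continuously on $u_0$, such that $u_\lambda$ satisfies {\rm(D)} for $\lambda<\lambda_\star$, {\rm(S)} for $\lambda=\lambda_\star$, and {\rm(H)} for $\lambda>\lambda_\star$. Non-positive data lead to {\rm(D)}.
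\end{thm}

\begin{rem}
The exponent $m_\star$ cannot be increased in Theorem~\ref{th2}. If $u_0(x)=(1+|x|)^{-d}$ with $0<d<N/m_\star$, then $\TT_ku_\lambda(0)$ exceeds any given compactly supported datum for large $k$, so that {\rm(H)} holds for all $\lambda>0$.
\end{rem}

For $p=2$, diffusive behaviour for small data and non-diffusive behaviour for large data are established in \cite{BKL04,LS03}, see also \cite{Gi05}, and a self-similar solution with an intermediate behaviour is constructed in \cite{BSW02}. These works do not exclude further behaviours. The model for Theorems~\ref{th1} and~\ref{th2} is the trichotomy found by Kawanago \cite{Ka96} for the heat equation with a power source. For $p>2$, compactly supported self-similar solutions are known when the gradient term has the opposite sign, and they require $q<q_\star$ \cite{Sh04}.

Our proof uses no Lyapunov functional and no strong maximum principle. It rests on a Liouville theorem. Let $\Sigma$ be the set of non-negative solutions $W\in\mathcal C((0,\infty);\mathcal C_0(\RR^N))$ to \eqref{a1} such that
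$$
\lim_{t\to0}\ \sup_{|x|\ge\rho}W(t,x)=0\quad\mbox{ for every }\rho>0\,.
$$
No symmetry is assumed, and no bound on the singularity at the origin.

\begin{thm}\label{th3}
Assume \eqref{a3}. The set $\Sigma$ is totally ordered and
$$
\Sigma=\{0\}\cup\{\TT_kU^-:k>0\}\cup\{U\}\cup\{\TT_kU^+:k>0\}\,,
$$
where $U^-\le U$ satisfies {\rm(D)} with $I_\infty(U^-)=1$, and $U^+\ge U$ satisfies {\rm(H)} with $M_\infty(U^+)=1$. In addition, $\TT_kU^\pm\to U$ monotonically as $k\to0$.
\end{thm}

The solutions $U^\pm$ describe the transition. A nearly critical solution follows $U$ for a long time and then leaves it along a rescaled copy of $U^+$ or $U^-$. Below, $F\asymp G$ means that $F/G$ stays between two positive constants.

\begin{thm}\label{th4}
Assume \eqref{a3}. There is $\mu\in(0,\alpha)$, depending only on $N$, $p$, and $q$, such that, for every non-negative $u_0\in L^1(\RR^N)\cap W^{1,\infty}(\RR^N)$, $u_0\not\equiv0$,
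\begin{align*}
M_\infty(u_\lambda)&\asymp(\lambda-\lambda_\star)^{\alpha/\mu}&&\mbox{as }\lambda\searrow\lambda_\star\,,\\
I_\infty(u_\lambda)&\asymp(\lambda_\star-\lambda)^{-\omega/\mu}&&\mbox{as }\lambda\nearrow\lambda_\star\,.
\end{align*}
Put $k_\lambda:=M_\infty(u_\lambda)^{-1/\alpha}$ in the first case and $k_\lambda:=I_\infty(u_\lambda)^{1/\omega}$ in the second. Then, for each $t>0$, $\TT_{k_\lambda}u_\lambda(t)$ converges uniformly to $U^+(t)$ and $U^-(t)$, respectively.
\end{thm}

The number $\mu$ is the principal eigenvalue of the linearization at $U$ in self-similar variables. That one unstable mode should produce such laws is a familiar principle in the physics of critical collapse \cite{Ch93,KHA95}. Here the linearization degenerates at the maximum and at the free boundary of $U$, and we have no differentiability of the flow with respect to the data. We replace it by two differential inequalities for the difference of two solutions (Lemma~\ref{le61}).

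The remaining range of $q$ is much simpler.

\begin{prop}\label{pr5}
If $q\ge p>2$ and $u_0\in L^1(\RR^N)\cap W^{1,\infty}(\RR^N)$, then $I_\infty$ exists in $\RR$ and \eqref{a4} holds.
\end{prop}

Together with \cite{La09}, these results give the large time behaviour of every non-negative solution with integrable Lipschitz data, for all $p>2$ and $q>1$.

\medskip

Section~\ref{s2} collects the basic estimates and Section~\ref{s3} deals with the diffusive regime. The set $\Sigma$ is studied in Section~\ref{s4}, and the trichotomy and Theorem~\ref{th2} are deduced in Section~\ref{s5}. Section~\ref{s6} contains the proofs of \eqref{a5} and Theorem~\ref{th4}, and the construction of $U^\pm$. The eigenvalue $\mu$ is constructed in the appendix.

Condition \eqref{a3} is in force unless stated otherwise. The letters $C$, $c$, and $\vartheta$ stand for positive constants which may vary from line to line, $r_\pm:=\max\{\pm r,0\}$, and integrals without a domain are over $\RR^N$. The space $\mathcal C_0(\RR^N)$ consists of the continuous functions vanishing at infinity. Radial functions are identified with functions of $r=|x|$. We often use that $q>p-1>p/2$ and
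$$
(p-2)\alpha+p\beta=1\,,\qquad \alpha+\beta=\frac{\alpha+1}{q}=\frac1{2q-p}\,.
$$

\section{Preliminary results}\label{s2}

The following facts are taken from \cite[Sections~1--3]{La09} and rely on \cite{BtL08,GGIS91}. The sign condition made there is removed by adding a constant.

\begin{prop}\label{pr21}
Let $p>2$, $q>1$, and let $u_0$ be bounded and uniformly continuous. Then \eqref{a1}, \eqref{a2} has a unique bounded viscosity solution $u$. It is also a weak solution, and the comparison principle holds. For $t>s\ge0$,
\begin{equation}\label{b1}
\|\nabla u(t)\|_\infty\le\min\left\{C\|u(s)\|_\infty^{1/q}(t-s)^{-1/q}\,,\ \|\nabla u(s)\|_\infty\right\}
\end{equation}
and, if $q\le p$,
\begin{equation}\label{b2}
\Delta_pu(t)\ge-C\|u(s)\|_\infty^{(p-q)/q}(t-s)^{-p/q}
\end{equation}
in the sense of distributions.
\end{prop}

In particular, the $L^\infty$-distance between two solutions does not increase, and $M_\infty$ is a $1$-Lipschitz function of $u_0$ for this distance.

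Comparison can be localized. Let $O$ be relatively open in $(s,T]\times\RR^N$ and let $z\in\mathcal C(\overline O)$ be a bounded subsolution in $O$ with $z\le u$ on $\overline O\setminus O$. Then $z\le u$ in $O$, because $\max\{z,u\}$, extended by $u$ outside $O$, is a subsolution in the whole strip.

By \eqref{b1}, $\partial_tu-\Delta_pu$ is bounded for positive times, so that the interior H\"older estimates for $u$ and $\nabla u$ apply, see \cite{DF85} and \cite[Chapters~III and~IX]{DB93}. We use them in the following form.
\begin{itemize}
\item[(R)] If $\|u(k/4)\|_\infty\le Kk^{-\alpha}$, then $\TT_ku$ and $\nabla\TT_ku$ are bounded and H\"older continuous on $[1/2,2]\times\RR^N$, with exponent and bounds depending only on $N$, $p$, $q$, and $K$.
\end{itemize}

We also need classical properties of the equation
\begin{equation}\label{b3}
\partial_t\varphi=\Delta_p\varphi\,.
\end{equation}
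It generates an order-preserving contraction semigroup in each $L^m(\RR^N)$, $1\le m<\infty$, preserves the mass, and satisfies \cite{Ve79}
\begin{equation}\label{b4}
\|\varphi(t)\|_\infty\le C\left(\|\varphi(0)\|_m^{mp}\,t^{-N}\right)^{1/(N(p-2)+mp)}\,.
\end{equation}
The decay rate is $t^{-\alpha}$ for $m=m_\star$ and is faster for $m=1$. If $\varphi(0)\ge0$ has finite mass $I$, then $\|\varphi(t)-\mathcal B_I(t)\|_1\to0$ \cite{KV88}.

The next lemma refines an argument from \cite[Section~5]{La09}, which goes back to \cite{Gi05}.

\begin{lem}\label{le22}
Let $u_0\in X$, or let $u_0\in\mathcal C_0(\RR^N)$ be non-negative. Then $t^\alpha\|u_-(t)\|_\infty\to0$ as $t\to\infty$ and, for $t>0$,
\begin{align}
\sup u(t)&\le M_\infty+C\left(\|u(t/2)\|_\infty/t\right)^{(p-q)/q}\,,\label{b5}\\
\|u(t)\|_\infty&\le2M_\infty+Kt^{-\alpha}\,,\label{b6}
\end{align}
where $K$ depends only on $N$, $p$, $q$, and a bound for $\|(u_0)_-\|_{m_\star}$.
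\end{lem}

\pf We have $u_-\le\varphi$, where $\varphi$ solves \eqref{b3} with $\varphi(0)=(u_0)_-$. The norm $\|\varphi(t)\|_{m_\star}$ decreases to zero: this follows from \eqref{b4} for integrable data, and by density in general. Hence, by \eqref{b4}, $t^\alpha\|u_-(t)\|_\infty$ is bounded and tends to zero.

Integrating $\partial_tu\ge\Delta_pu$ over $(t,\infty)$ and using \eqref{b2} with $s=t/2$ gives \eqref{b5}. Put $\theta:=(p-q)/q<1$ and note that $\alpha(1-\theta)=\theta$. Then $A(t):=\sup_{s\le t}s^\alpha\|u(s)\|_\infty$ satisfies $A(t)\le t^\alpha M_\infty+CA(t)^\theta+C$, and Young's inequality yields \eqref{b6}. \qed

\begin{lem}\label{le23}
For $K>0$ there is $L>0$ with the following property. If, for some $t>0$, $\|u(t)\|_\infty\le Kt^{-\alpha}$ and $|u(t,x)|\le\e$ for $|x|\ge\rho$, then $|u(s,x)|\le\e$ for $s\in[t,2t]$ and $|x|\ge\rho+Lt^\beta$.
\end{lem}

\pf By scaling, take $t=1$. For a unit vector $e$, put $\xi:=\rho+1+\ell(s-1)-x\cdot e$ and $\Phi:=\e+K\min\{1,\xi_+^{(p-1)/(p-2)}\}$. For $0<\xi<1$,
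$$
\partial_s\Phi\ge\ell K\xi^{1/(p-2)}\quad\mbox{ and }\quad\Delta_p\Phi+|\nabla\Phi|^q\le C(K)\,\xi^{1/(p-2)}\,.
$$
The first derivatives of $\Phi$ vanish at $\xi=0$ and its corner at $\xi=1$ is concave. Thus $\Phi$ is a supersolution for large $\ell=\ell(K)$. Since $u$ and $-u$ are subsolutions, $|u|\le\Phi$, and we take $L=1+\ell$. \qed

The same barrier shows that the flow preserves $\mathcal C_0(\RR^N)$.

Consider now two solutions $u_1$, $u_2$ with data in $W^{1,\infty}(\RR^N)$. Their difference $w=u_1-u_2$ is a weak solution to
\begin{equation}\label{b7}
\partial_tw=\dv(\mathcal A\nabla w)+\mathcal V\cdot\nabla w\,,
\end{equation}
where the symmetric matrix $\mathcal A$ and the vector $\mathcal V$ are the averages of the derivatives of $\xi\mapsto|\xi|^{p-2}\xi$ and $\xi\mapsto|\xi|^q$ over the segment $[\nabla u_2,\nabla u_1]$. With $G:=|\nabla u_1|+|\nabla u_2|$,
\begin{equation}\label{b8}
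c\,G^{p-2}\le\mathcal A\le C\,G^{p-2}\,,\qquad|\mathcal V|\le C\,G^{q-1}\,.
\end{equation}

\begin{lem}\label{le24}
Let $q>q_\star$, $m>1$, and $w(0)\in L^m(\RR^N)$. Let $\psi(t,x)$ be Lipschitz continuous and lie between two positive constants. Then $\int|w|^m\psi$ is locally absolutely continuous in time and
$$
\frac d{dt}\int|w|^m\psi+c\int G^{p-2}|w|^{m-2}|\nabla w|^2\psi\le\int|w|^m\left(\partial_t\psi+CG^{2q-p}\psi+CG^{p-2}\frac{|\nabla\psi|^2}\psi\right),
$$
with $c$ and $C$ depending only on $p$, $q$, and $m$. The second integrand is set to zero on $\{w=0\}$.
\end{lem}

\pf The function $\Theta_\delta(r):=(r^2+\delta^2)^{m/2}-\delta^m$ satisfies $(\Theta_\delta')^2\le C(m)\Theta_\delta\Theta_\delta''$. Test \eqref{b7} with $\Theta_\delta'(w)\psi e^{-\e|x|}$. Since $|\mathcal V|^2\le CG^{p-2}G^{2q-p}$, Young's inequality gives the claim with $\Theta_\delta(w)$, $\Theta_\delta''(w)$, and $\psi e^{-\e|x|}$ in place of $|w|^m$, $|w|^{m-2}$, and $\psi$. As $G$ is bounded, Gronwall's lemma bounds both terms on the left, locally in time. We may then let $\delta\to0$ and next $\e\to0$, both in the inequality and in the identity from which it comes. \qed

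\section{Diffusive behaviour}\label{s3}

Let $q>q_\star$ and $u_0\in L^1(\RR^N)\cap W^{1,\infty}(\RR^N)$. By Lemma~\ref{le24} with $u_2=0$ and $m=2$, $u$ is a finite energy solution to \eqref{b3} with right-hand side $|\nabla u|^q$. The accretivity of $-\Delta_p$ in $L^1(\RR^N)$ therefore gives
\begin{equation}\label{c1}
\|u(t)-\varphi(t)\|_1\le\int_s^t\|\nabla u\|_q^q\,,\qquad t\ge s\ge0\,,
\end{equation}
where $\varphi$ solves \eqref{b3} with $\varphi(s)=u(s)$.

\begin{lem}\label{le31}
If moreover $\nabla u\in L^q(Q_\infty)$, then $I_\infty$ exists in $\RR$ and \eqref{a4} holds.
\end{lem}

\pf Taking $s$ large in \eqref{c1}, it suffices to treat an integrable solution $\varphi$ to \eqref{b3}. The norms $\|\varphi_\pm(t)\|_1$ decrease to limits $I_\pm$. For $t\ge s$, $\varphi_\pm(t)$ lies below the solution to \eqref{b3} issuing from $\varphi_\pm(s)$, at an $L^1$-distance at most $\|\varphi_\pm(s)\|_1-I_\pm$. Consequently $\|\varphi_\pm(t)-\mathcal B_{I_\pm}(t)\|_1\to0$. Since $\varphi_+\varphi_-=0$, one of $I_+$ and $I_-$ vanishes. \qed

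\noindent\textbf{Proof of Proposition~\ref{pr5}.} By \eqref{b1}, $|\nabla u|^q\le L|\nabla u|^p$ for some $L>0$. Let $\Theta(r):=(e^{L|r|}-1-L|r|)/L^2$, so that $\Theta''-L|\Theta'|=1$. Testing \eqref{a1} with $\Theta'(u)$ gives $\int_0^\infty\|\nabla u\|_p^p\le\int\Theta(u_0)<\infty$, and Lemma~\ref{le31} applies. \qed

We return to \eqref{a3}.

\begin{lem}\label{le32}
Let $u_0\in L^1(\RR^N)\cap W^{1,\infty}(\RR^N)$. Then $n(t):=t^{-\omega}\|u(t)\|_1$ is finite for $t>0$. Given $K>0$, there are positive $n_0$, $C$, and $\vartheta$, independent of $u$ and $T$, such that:
\begin{itemize}
\item[(a)] If $\|u(T/2)\|_\infty\le KT^{-\alpha}$ and $\min\{n(T),T^\alpha\|u(T)\|_\infty\}\le n_0$, then $n(2T)\le2^{-\omega/2}n(T)$.
\item[(b)] If $\|u(t/2)\|_\infty\le Kt^{-\alpha}$ for all $t\ge T$ and $n(T)\le n_0$, then
$$
\int_T^\infty\|\nabla u\|_q^q\le C\,n(T)^\vartheta\,\|u(T)\|_1\,.
$$
\end{itemize}
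Furthermore, if $u$ satisfies {\rm(D)}, then \eqref{a4} holds and $n(t)+t^\alpha\|u(t)\|_\infty=O(t^{-c})$.
\end{lem}

\pf For $m:=2q/p\in(1,2)$, H\"older's inequality reads
$$
\|\nabla u\|_q^q\le\left(\int|u|^{m-2}|\nabla u|^p\right)^{q/p}\left(\int|u|^m\right)^{(p-q)/p}\,.
$$
By Lemma~\ref{le24} with $u_2=0$ and $\psi=1$, this is locally integrable in time, and $n$ is finite by \eqref{c1}. If $\|u(T/2)\|_\infty\le KT^{-\alpha}$, then $G^{2q-p}\le C/T$ on $[T,2T]$ by \eqref{b1}, and the same lemma gives
\begin{equation}\label{c2}
\int_T^{2T}\|\nabla u\|_q^q\le C\,T^{(p-q)/p}\|u(T)\|_m^m\le C\left(T^\alpha\|u(T)\|_\infty\right)^{m-1}\|u(T)\|_1\,.
\end{equation}
Also $T^\alpha\|u(T)\|_\infty\le Cn(T)^{1/(N+1)}$, by \eqref{b1} and interpolation. These two bounds and \eqref{c1} imply (a).

In case (b), iterating (a) gives $n(2^jT)\le2^{-j\omega/2}n(T)$. The factors multiplying $\|u(2^jT)\|_1$ in \eqref{c2} thus have a sum at most $Cn(T)^\vartheta$. It follows from \eqref{c1} that $\|u(2^jT)\|_1\le C\|u(T)\|_1$, and summing \eqref{c2} proves (b).

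Finally, under (D), (a) applies for all large $T$, so that $n$ decays algebraically. We conclude by interpolation, (b), and Lemma~\ref{le31}. \qed

\begin{lem}\label{le33}
There is $\e_0>0$ such that, if $u_0\in X$ and $\|u_0\|_{m_\star}<\e_0$, then $\|u(t)\|_{m_\star}$ is non-increasing and $u$ satisfies {\rm(D)}.
\end{lem}

\pf Put $m:=m_\star$, $\mathcal D:=\int|u|^{m-2}|\nabla u|^p$, and $\mathcal F:=\int|u|^{m+1/\alpha}$. H\"older's inequality and the Gagliardo-Nirenberg inequality for $|u|^{(m+p-2)/p}$ give
$$
\frac1m\frac d{dt}\|u\|_m^m+(m-1)\mathcal D\le\mathcal D^{q/p}\mathcal F^{(p-q)/p}\,,\qquad\mathcal F\le C\,\mathcal D\,\|u\|_m^{mp/N}\,.
$$
For small $\e_0$, it follows that $\|u(t)\|_m$ does not increase and $\mathcal F\in L^1(0,\infty)$. Since $\|\nabla u(t)\|_\infty\to0$ by \eqref{b1}, interpolation gives $M_\infty=0$. By \eqref{b6}, (R) applies uniformly in $k$. Now
$$
\int_{1/2}^2\int|\TT_ku|^{m+1/\alpha}=\int_{k/2}^{2k}\mathcal F\longrightarrow0\quad\mbox{ as }k\to\infty\,,
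$$
whence $\|\TT_ku(1)\|_\infty\to0$, which is (D). \qed

\section{Solutions issuing from a point}\label{s4}

We combine Aleksandrov's reflection, as used for the porous medium equation \cite{Va07}, with intersection comparison \cite{Ga04,Ma82}. Comparing a singular solution with time translates of another one is in the spirit of the uniqueness theory for source-type solutions \cite{KV88}. Both tools are stated with an error $\delta$, which is needed in Section~\ref{s6}.

\begin{lem}\label{le41}
Let $u$ be a solution such that $u(s)\ge-\delta$, and $u(s,x)\le\delta$ for $|x|\ge\rho>0$. Then $u(t,x)\le u(t,x')+2\delta$ whenever $t\ge s$ and $|x|\ge|x'|+2\rho$.
\end{lem}

\pf The half-space of points closer to $x$ than to $x'$ lies at distance $(|x|^2-|x'|^2)/(2|x-x'|)\ge\rho$ from the origin. In this half-space, compare $u-2\delta$ with the reflection of $u$. \qed

Say that a radial function $w$ has property $(\Pi_\delta)$ if there are no $r_1<r_2$ with $w(r_1)<-\delta$ and $w(r_2)>\delta$. Clearly,
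\begin{equation}\label{d1}
\mbox{if $w$ and $-w$ both have $(\Pi_\delta)$, then $w\le\delta$ in $\RR^N$ or $w\ge-\delta$ in $\RR^N$.}
\end{equation}

\begin{lem}\label{le42}
Let $u_1$ and $u_2$ be radial solutions with $u_1(0)$ non-increasing in $r$ and $u_2(0)\ge0$. If $u_1(0,\rho)\le\delta$ and $\rho\|\nabla u_2(0)\|_\infty\le\delta$ for some $\rho>0$, then $u_1(T)-u_2(T)$ has $(\Pi_\delta)$ for all $T\ge0$.
\end{lem}

\pf Put $w:=u_1-u_2$. If $w(0,r_2)>\delta$, then $r_2<\rho$, and the assumptions give $w(0,r_1)>0$ for $r_1<r_2$. So $w(0)$ has $(\Pi_\delta)$.

Suppose that $w(T,r_1)<-\delta$ and $w(T,r_2)>\delta$ with $r_1<r_2$. The connected component of $\{w>\delta\}$ in $[0,T]\times[0,\infty)$ containing $(T,r_2)$ meets $\{t=0\}$, for otherwise localized comparison would give $w\le\delta$ there. Hence a path in $\{w>\delta\}$ joins $(T,r_2)$ to some $(0,r_2')$. Likewise, a path in $\{w<-\delta\}$ joins $(T,r_1)$ to some $(0,r_1')$. These paths in the half-strip are disjoint, so that $r_1'<r_2'$, a contradiction. \qed

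\begin{prop}\label{pr43}
The elements of $\Sigma$ are radial and non-increasing in $r$, and $\Sigma$ is totally ordered. For $W\in\Sigma$ there is $C>0$ such that
\begin{equation}\label{d2}
\|W(t)\|_\infty\le Ct^{-\alpha}\,,\qquad\operatorname{supp}W(t)\subset B(0,Ct^\beta)
\end{equation}
for $t\le1$, and for all $t>0$ if $M_\infty(W)=0$.
\end{prop}

\pf Letting $s$, $\delta$, and $\rho$ go to zero in Lemma~\ref{le41} shows that $W(t,x)\le W(t,x')$ for $|x|>|x'|$. This gives symmetry and monotonicity.

Let $W_1,W_2\in\Sigma$ and $h,\delta>0$. For small $s$, Lemma~\ref{le42} applies to $W_1(s+\cdot)$ and $W_2(s+h+\cdot)$, because $\|\nabla W_2(s+h)\|_\infty\le\|\nabla W_2(h)\|_\infty$. Thus $W_1(t)-W_2(t+h)$ has $(\Pi_\delta)$ for all $t>0$. Letting $h,\delta\to0$, we see that $W_1(t)-W_2(t)$ has $(\Pi_0)$. So does its opposite, and $W_1(t)$ and $W_2(t)$ are ordered by \eqref{d1}. One of the two orders holds along a sequence $t_j\to0$, hence for all times.

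The first bound in \eqref{d2} is \eqref{b6} for $W(s+\cdot)$ as $s\to0$. Given $\e,\rho>0$, we have $W(2^{-j}t,x)\le\e$ for $|x|\ge\rho$ and large $j$. Applying Lemma~\ref{le23} $j$ times gives $W(t,x)\le\e$ for $|x|\ge\rho+Lt^\beta/(2^\beta-1)$. Let $\e,\rho\to0$. \qed

Consider a non-zero element of $\Sigma$ which is invariant under all $\TT_k$. It has the form $t^{-\alpha}f(|x|t^{-\beta})$, where $f$ is non-increasing, of class $\mathcal C^1$, and has support $[0,R]$ for some $R>0$. The flux $g:=|f'|^{p-1}$ solves
\begin{equation}\label{d3}
(r^{N-1}g)'=r^{N-1}\left(\alpha f+\beta rf'+|f'|^q\right)\,.
\end{equation}
At a zero of $g$ in $(0,R)$ we would have $g'>0$, which is impossible as $g\ge0$. So $f'<0$ and $f$ is smooth in $(0,R)$. Integrating \eqref{d3} over $(r,R)$,
$$
r^{N-1}g(r)=\beta r^Nf(r)+\int_r^Rs^{N-1}\left(\omega f-|f'|^q\right)ds\,,
$$
and the last integral is $o(f(r))$ as $r\to R$. Thus $|f'|^{p-1}\sim\beta Rf$. Integrating this relation, and integrating \eqref{d3} near $r=0$, we find
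\begin{equation}\label{d4}
\begin{aligned}
|f'(r)|^{p-1}&\sim\alpha f(0)\,r/N&&\mbox{as }r\to0\,,\\
(p-1)|f'(r)|^{p-2}&\sim(p-2)\beta R\,(R-r)&&\mbox{as }r\nearrow R\,.
\end{aligned}
\end{equation}

\begin{lem}\label{le44}
There is at most one non-zero self-similar element in $\Sigma$.
\end{lem}

\pf By Proposition~\ref{pr43}, two profiles are ordered, say $f_1\le f_2$. Let $\lambda\ge1$ be the largest number such that $h(r):=\lambda f_1(\lambda^{-(p-2)/p}r)$ satisfies $h\le f_2$, and let $[0,R]$ be the support of $h$. The function $h$ solves
\begin{equation}\label{d5}
\Delta_ph+\beta rh'+\alpha h+\lambda^{1-2q/p}|h'|^q=0
\end{equation}
and still satisfies \eqref{d4}. Let $\bar a$ and $\bar b$ be the averages of $(p-1)|\xi|^{p-2}$ and $q|\xi|^{q-1}$ for $\xi$ between $h'$ and $f_2'$. In $(0,R)$, $w:=f_2-h\ge0$ solves
\begin{equation}\label{d6}
r^{1-N}(r^{N-1}\bar aw')'+(\beta r-\bar b)w'=-\alpha w-\left(1-\lambda^{1-2q/p}\right)|h'|^q\le0\,.
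\end{equation}
Hence
$$
F(r):=r^{N-1}\,\bar a(r)\,w'(r)\,\exp\int_0^r\frac{\beta s-\bar b}{\bar a}\,ds
$$
is non-increasing. The integrand is bounded near $0$ by \eqref{d4}, so that $F(0)=0$ and $w'\le0$.

If $w(R)>0$, then $w>0$ on $[0,R]$ and $\lambda$ could be increased. So $f_2$ also has support $[0,R]$. By \eqref{d4}, as $r\to R$ we have $\bar a\sim(p-2)\beta R(R-r)$ and $w'=O((R-r)^{1/(p-2)})$, while the exponential is $(R-r)^{-1/(p-2)+o(1)}$. Therefore $F(r)\to0$, and $F\equiv0$. Thus $w\equiv0$, and \eqref{d6} forces $\lambda=1$. \qed

\begin{prop}\label{pr45}
Assume that $\Sigma\ne\{0\}$. Then $\Sigma$ contains a unique non-zero self-similar element $U$. If $W\in\Sigma\setminus\{0,U\}$, then $\TT_kW\to U$ monotonically as $k\to0$, and
\begin{itemize}
\item[(a)] either $W\le U$, $W$ satisfies {\rm(D)}, and $0<I_\infty(W)<\infty$,
\item[(b)] or $W\ge U$ and $W$ satisfies {\rm(H)}.
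\end{itemize}
Two elements of the same type are images of each other under some $\TT_k$.
\end{prop}

\pf Let $W\in\Sigma\setminus\{0\}$ and $k_j:=2^{2^{-j}}$. One of the inequalities $\TT_{k_j}W\ge W$ and $\TT_{k_j}W\le W$ holds for infinitely many $j$. By iteration and continuity, $k\mapsto\TT_kW$ is monotone. By \eqref{d2} and (R), it has a limit $U\in\Sigma$ as $k\to0$, and $U$ is self-similar. If $U=0$, then $n(t)=t^{-\omega}\|W(t)\|_1\to0$ as $t\to0$. Lemma~\ref{le32}(a), whose proof only involves times larger than $T/2$, then gives $n(t)\le n(2^{-j}t)\to0$ for small $t$, so that $W=0$. Hence $U\ne0$, and it is unique by Lemma~\ref{le44}.

Assume that $W\ne U$. If $M_\infty(W)>0$, then $W\ge U$, and (H) follows from \cite{La09}. Otherwise, $\TT_kW$ also has a self-similar limit in $\Sigma$ as $k\to\infty$. By monotonicity this limit is not $U$, so it is $0$. Then $W\le U$ and (D) holds. The mass of $W$ is positive and non-decreasing, and its limit is finite by Lemma~\ref{le32}.

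Let finally $W_1$ and $W_2$ be of the same type. The closed sets $\{k:\TT_kW_1\le W_2\}$ and $\{k:\TT_kW_1\ge W_2\}$ cover $(0,\infty)$. Neither is the whole half-line, in view of the behaviour of $\TT_kW_1$ as $k\to0$ and $k\to\infty$. They therefore intersect. \qed

\section{The trichotomy}\label{s5}

To reduce the large time behaviour to $\Sigma$, we show that only the tail of $u_0$ matters in the region $|x|\gg t^\beta$. We use an exponential weight, as in Davies' method for heat kernels \cite{Da89}.

\begin{lem}\label{le51}
Let $u$ and $z$ be solutions whose data are bounded by $K$ in $W^{1,\infty}(\RR^N)$ and coincide outside $B(0,K)$. Assume that $\|u(t)\|_\infty+\|z(t)\|_\infty\le Kt^{-\alpha}$ on $(0,T]$. Then, with constants depending on $K$ but not on $T$,
\begin{equation}\label{e1}
|u(t,x)-z(t,x)|\le Ct^{-\alpha}\exp\left(-c|x|t^{-\beta}\right)\,,\qquad1\le t\le T\,.
\end{equation}
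\end{lem}

\pf Put $y:=x(1+t)^{-\beta}$ and $\tilde w(t,y):=(1+t)^\alpha(u-z)(t,x)$. By \eqref{b1}, $G\le C(1+t)^{-\alpha-\beta}$, and $\tilde w(t)$ is bounded in $W^{1,\infty}(\RR^N)$. Apply Lemma~\ref{le24} with $m=2$ and $\psi=\exp(\min\{|y|,j\})$. Since $\partial_t\psi\le0$, Gronwall's lemma allows us to let $j\to\infty$, and $Y:=\int\tilde w^2e^{|y|}dy$ satisfies
$$
(1+t)\,Y'\le\int(C-\beta|y|)\,\tilde w^2e^{|y|}\,dy\le C-Y\,.
$$
The last inequality uses the boundedness of $\tilde w$ on a fixed ball. So $Y\le C$, and the Lipschitz bound gives $|\tilde w(t,y)|^{N+2}\le C\int_{B(y,1)}\tilde w^2\le Ce^{-|y|}$. \qed

Given $u_0\in X$, we call \emph{tail solution} the solution $z$ with datum $\min\{1,(|x|-L)_+\}u_0$, where $L$ is so large that $\|z(0)\|_{m_\star}<\e_0/2$. It satisfies (D) by Lemma~\ref{le33}.

\medskip
\noindent\textbf{Proof of Theorems~\ref{th1} and~\ref{th2}, except \eqref{a5}.}

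\step{1}Assume that $M_\infty(u)>0$. The solution issuing from $u_+(T)$ at time $T$ lies above $u$, and satisfies (H) by \cite{La09}. Its distance to $u$ is at most $\|u_-(T)\|_\infty$, which tends to zero as $T\to\infty$ by Lemma~\ref{le22}. Hence $u$ satisfies (H). As $M_\infty$ is continuous, (H) is an open condition.

\step{2}Assume that $M_\infty(u)=0$ and let $z$ be a tail solution. By \eqref{b6}, estimate \eqref{e1} holds for all $t\ge1$. Together with (R) and the decay of $z$, it shows that any sequence $k\to\infty$ has a subsequence along which $\TT_ku(t)\to W(t)$ uniformly, for all $t>0$. The limit is a solution, and
$$
0\le W(t,x)\le Ct^{-\alpha}\exp\left(-c|x|t^{-\beta}\right)
$$
by Lemma~\ref{le22} and \eqref{e1}. Thus $W\in\Sigma$ and $M_\infty(W)=0$.

If all such limits are non-zero and self-similar, then $U$ exists and (S) holds. Otherwise, by Proposition~\ref{pr45} and \eqref{d2}, some limit satisfies $\|W(t)\|_{m_\star}<\e_0/2$ for some $t$. Since $\TT_k(u-z)(t)\to W(t)$ in $L^{m_\star}(\RR^N)$ by \eqref{e1}, we get $\|u(kt)\|_{m_\star}<\e_0$ for some $k$, and (D) follows from Lemma~\ref{le33}.

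This argument also shows that (D) holds if and only if $\|u(T)\|_{m_\star}<\e_0$ for some $T$. By Lemma~\ref{le24}, this is an open condition in $X$. For integrable data, (D) implies \eqref{a4} by Lemma~\ref{le32}.

\step{3}Non-positive data lead to (D) by Lemma~\ref{le22}. Let $\sup u_0>0$. For small $\lambda$, $u_\lambda$ satisfies (D). Let $\varphi$ solve \eqref{b3} with $\varphi(0)=u_0$, and fix $t_0>0$ with $\sup\varphi(t_0)>0$. Since $u_\lambda(t)\ge\lambda\varphi(\lambda^{p-2}t)$, inequality \eqref{b5} at $t=\lambda^{2-p}t_0$ gives
$$
M_\infty(u_\lambda)\ge c\lambda-C\lambda^{(p-1)(p-q)/q}\,.
$$
The last exponent is less than one, so (H) holds for large $\lambda$. As $(0,\infty)$ is connected, there is $\lambda_\star$ for which neither (D) nor (H) holds. By Step~2, $U$ exists and $u_{\lambda_\star}$ satisfies (S). The uniqueness of $f$ is Lemma~\ref{le44}.

\step{4}We use homogeneity as in \cite{BC81}. The function $\nu u_{\lambda_\star}(\nu^{p-2}t,x)$ solves \eqref{a1} with the source multiplied by $\nu^{p-1-q}$. Hence
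\begin{equation}\label{e2}
u_{\nu\lambda_\star}(t)\ge\nu\,u_{\lambda_\star}(\nu^{p-2}t)\ \mbox{ if }\nu\ge1\,,\qquad u_{\nu\lambda_\star}(t)\le\nu\,u_{\lambda_\star}(\nu^{p-2}t)\ \mbox{ if }\nu\le1\,.
\end{equation}
The supremum of the right-hand side is equivalent to $\nu^{p\beta}f(0)t^{-\alpha}$ as $t\to\infty$. This excludes (D) and (S) for $\nu>1$, and (S) and (H) for $\nu<1$. The continuity of $\lambda_\star$ and the assertion on the boundaries now follow from the openness of (D) and (H). \qed

\section{Behaviour near the threshold}\label{s6}

We pass to the variables $\tau=\log t$ and $y=xt^{-\beta}$. The rescaled solution $v(\tau):=\TT_{e^\tau}u(1)$ solves
$$
\partial_\tau v=\Delta_pv+|\nabla v|^q+\beta y\cdot\nabla v+\alpha v\,,
$$
and $f$ is a steady state with support $\overline{B(0,R)}$. Let $\mathcal A_0$ and $\mathcal V_0$ be the coefficients in \eqref{b7} when both gradients equal $\nabla f$. Fix $m\in(1,\min\{2,m_\star\})$ and put $m':=m/(m-1)$.

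Proposition~\ref{prA} provides $\mu\in(0,\alpha)$ and a positive function $\chi\in L^{m'}(\RR^N)$ with $(1+|y|)|\nabla\chi|\le C\chi$ such that
\begin{equation}\label{f1}
\dv J-\beta\dv(y\chi)+\alpha\chi=\mu\chi\,,\qquad J:=\mathcal A_0\nabla\chi-\mathcal V_0\chi\,.
\end{equation}
The field $J$ is Lipschitz continuous and vanishes at $y=0$ and for $|y|\ge R$. Splitting $\RR^N$ into a large ball and its complement, we note that, for every $\delta>0$,
\begin{equation}\label{f2}
\int|w|\chi\le\delta\|w\|_m+C(\delta)\|w\|_\infty\,.
\end{equation}

For two rescaled solutions with $w:=v_1-v_2\in L^m(\RR^N)\setminus\{0\}$, define $\mathcal A$, $\mathcal V$, and $G$ from $\nabla v_1$ and $\nabla v_2$ as before, and set
\begin{gather*}
E:=\|w\|_m\,,\qquad P:=\int w\chi\,,\qquad Z:=E^{1-m}\int G^{p-2}|w|^{m-2}|\nabla w|^2\,,\\
\e(\tau):=\|\nabla v_1-\nabla f\|_\infty+\|\nabla v_2-\nabla f\|_\infty\,.
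\end{gather*}

\begin{lem}\label{le61}
There are positive constants $\e_1$, $c_0$, $C_0$, and $\vartheta$ such that, on any time interval where $\e\le\e_1$,
\begin{align}
E'+c_0(E+Z)&\le C_0\int|w|\chi\,,\label{f3}\\
|P'-\mu P|&\le\eta\,(E+Z)\,,\qquad\eta:=C_0\,\e^\vartheta\,.\label{f4}
\end{align}
\end{lem}

\pf Let $\Omega_\delta:=\{\delta<|y|<R-\delta\}$ for small $\delta>0$. By \eqref{d4},
\begin{equation}\label{f5}
|\nabla f|\ge c\,\delta^{1/(p-2)}\ \mbox{ in }\Omega_\delta\,,\qquad|\nabla f|\le C\,\delta^{1/(p-1)}\ \mbox{ outside }\Omega_{2\delta}\,.
\end{equation}

\step{1}In the new variables, Lemma~\ref{le24} with $\psi=1$ reads
$$
(E^m)'+cZE^{m-1}+(N\beta-m\alpha)E^m\le C\int G^{2q-p}|w|^m\,,
$$
and $N\beta-m\alpha>0$. By \eqref{f5} we can fix $\delta_0$, and then $\e_1$, so that $CG^{2q-p}\le(N\beta-m\alpha)/2$ outside $\Omega:=\Omega_{\delta_0}$, and $c\le G\le C$ in $\Omega$. The compact embedding $H^1(\Omega)\subset L^2(\Omega)$, applied to $|w|^{m/2}$, gives for each $\kappa>0$
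$$
\int_\Omega|w|^m\le\kappa ZE^{m-1}+C(\kappa)\left(\int_\Omega|w|\right)^m\le E^{m-1}\left(\kappa Z+C(\kappa)\int|w|\chi\right)\,.
$$
Choosing $\kappa$ small proves \eqref{f3}.

\step{2}By H\"older's inequality,
\begin{equation}\label{f6}
\int G^{(p-2)/2}|\nabla w|\,\chi\le(ZE^{m-1})^{1/2}\,E^{(2-m)/2}\,\|\chi\|_{m'}\le C(E+Z)\,.
\end{equation}
This bound, \eqref{b8}, and a cut-off at infinity allow us to test the equation for $w$ with $\chi$. Using \eqref{f1}, we obtain
$$
P'-\mu P=-\int\nabla w\cdot(\mathcal A\nabla\chi-\mathcal V\chi)-\int w\dv J\,.
$$
At a given time, put $\gamma:=\min\{1,p-2\}$ and $\delta:=\e^{\gamma/2}$. Take $\zeta\in\mathcal C_c^\infty(\Omega_\delta)$ with $0\le\zeta\le1$, $\zeta=1$ on $\Omega_{2\delta}$, and $|\nabla\zeta|\le C/\delta$. Then
\begin{gather*}
P'-\mu P=-\int\nabla w\cdot(F_1+F_2)-\int w\dv((1-\zeta)J)\,,\\
F_1:=\zeta\left((\mathcal A-\mathcal A_0)\nabla\chi-(\mathcal V-\mathcal V_0)\chi\right)\,,\qquad F_2:=(1-\zeta)(\mathcal A\nabla\chi-\mathcal V\chi)\,.
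\end{gather*}
Since $|J|\le C\delta$ outside $\Omega_{2\delta}$, the function $\dv((1-\zeta)J)$ is bounded uniformly in $\delta$ and is supported in a set of measure $O(\delta)$. The last integral is thus at most $C\delta^{1/m'}E$ in absolute value.

Next, $|\mathcal A-\mathcal A_0|+|\mathcal V-\mathcal V_0|\le C\e^\gamma=C\delta^2$. As $\delta^{1/(p-2)}\ge\e^{1/2}$, \eqref{f5} gives $G^{p-2}\ge c\delta$ in $\Omega_\delta$ if $\e_1$ is small. Therefore $|F_1|\le C\delta^{3/2}G^{(p-2)/2}\chi$. Finally, by \eqref{b8}, \eqref{f5}, and $q-1>p-2$,
$$
|F_2|\le C(1-\zeta)G^{p-2}\chi\le C\left(\delta^{1/(p-1)}+\e\right)^{(p-2)/2}G^{(p-2)/2}\chi\,.
$$
Combining these bounds with \eqref{f6} yields \eqref{f4}. \qed

To obtain the rate of convergence, we show that $v$ and $f$ are ordered up to an exponentially small error, and then use that ordered solutions repel each other.

\medskip
\noindent\textbf{Proof of \eqref{a5}.}

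\step{1}By \eqref{b4} with $m=1$, Lemma~\ref{le32} for a tail solution, and \eqref{e1}, there is $c_1>0$ such that
\begin{equation}\label{f7}
-Ct^{-c_1}\le t^\alpha u(t,x)\le Ct^{-c_1}+C\exp\left(-c|x|t^{-\beta}\right)\,,\qquad t\ge1\,.
\end{equation}
For large $k$ put $\tilde u:=\TT_ku$, and call a quantity \emph{negligible} if it is $O(k^{-c})$ for some $c>0$. Choose positive $\theta_0$, $\theta_1$, $\theta_2$ such that
$$
(\alpha+c_1)\theta_0<c_1\,,\qquad(\alpha+\beta)\theta_{i+1}<\beta\theta_i/2\quad(i=0,1)\,,
$$
and set $s_i:=k^{-\theta_i}$ and $\rho_i:=s_i^{\beta/2}$. For $i=0,1$, the quantity $\rho_is_{i+1}^{-\alpha-\beta}$ is negligible. By \eqref{f7}, so are $\|\tilde u_-(s_i)\|_\infty$ and $\sup_{|x|\ge\rho_i}|\tilde u(s_i,x)|$.

Let $\bar u$ be the solution with the non-negative, radial, non-increasing, Lipschitz datum
$$
\bar u(0,x):=\sup_{|x'|\ge|x|}\tilde u(s_1,x')\,.
$$
Moving $x'$ outwards by $2\rho_0$ changes $\tilde u(s_1,x')$ by at most $C\rho_0s_1^{-\alpha-\beta}$. Lemma~\ref{le41} with $s=s_0$ thus shows that $\|\bar u(0)-\tilde u(s_1)\|_\infty$ is negligible. Hence so is $\|\bar u(1-s_1)-\tilde u(1)\|_\infty$.

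Apply Lemma~\ref{le42} with $T=1-s_1$, first to the pair $(\bar u,U(s_2+\cdot))$ with $\rho=\rho_1$, and then to $(U(s+\cdot),\bar u)$ with $s$ arbitrarily small. Since $\|U(t)-f\|_\infty\le C|t-1|$ near $t=1$, both $\tilde u(1)-f$ and its opposite have $(\Pi_\delta)$ with a negligible $\delta$. By \eqref{d1}, $w:=v-f$ satisfies
\begin{equation}\label{f8}
\min\left\{\|w_+(\tau)\|_\infty,\|w_-(\tau)\|_\infty\right\}\le Ce^{-c\tau}\,.
\end{equation}

\step{2}We may assume that $w(\tau)\not\equiv0$ for all $\tau$. By (S) and (R), $\e(\tau)\to0$, so Lemma~\ref{le61} applies for large $\tau$. It follows from \eqref{f2} and \eqref{f3} that $E$, and thus $P$, is bounded. Since $\int|w|\chi=|P|+2\min_\pm\int w_\pm\chi$, we infer from \eqref{f2}, \eqref{f3}, and \eqref{f8} that
\begin{equation}\label{f9}
E'+\frac{c_0}2(E+Z)\le C_0|P|+Ce^{-c\tau}\,.
\end{equation}
Fix $\kappa>0$ with $\kappa C_0\le\min\{\mu/2,c_0/4\}$ and put $Y:=|P|-\kappa E$. Once $\eta\le\kappa c_0/2$, \eqref{f4} and \eqref{f9} give
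$$
Y'\ge\frac\mu2|P|-Ce^{-c\tau}\ge\frac\mu2Y-Ce^{-c\tau}\,.
$$
As $Y$ is bounded, $Y\le Ce^{-c\tau}$. Inserting this in \eqref{f9} gives $E'+c_0E/4\le Ce^{-c\tau}$, so that $E$ decays exponentially. So does $\|w\|_{W^{1,\infty}}$, by (R) and interpolation. \qed

\noindent\textbf{Proof of Theorems~\ref{th3} and~\ref{th4}.} Let $u_0$ be as in Theorem~\ref{th4}. Denote the rescaled versions of $u_\lambda$ and $u_{\lambda_\star}$ by $v_\lambda$ and $v_\star$. Label them $v_1$, $v_2$ so that $w\ge0$, and put $d:=|\lambda-\lambda_\star|$. The constants below may depend on $u_0$, but not on $d$, which is small.

For a fixed small $\e_2\in(0,f(0)/2)$, let $\tau_\lambda$ be the first time at which $\|w\|_\infty=\e_2$. It is finite by Theorem~\ref{th2}, and $\tau_\lambda\to\infty$ as $d\to0$ because $\|w(\tau)\|_\infty\le Ce^{\alpha\tau}d$. On $(-\infty,\tau_\lambda]$, $v_\lambda$ is bounded independently of $\lambda$ and $\e_2$. By (R), \eqref{a5}, and interpolation,
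\begin{equation}\label{f10}
\e(\tau)\le C\left(e^{-c\tau}+\|w\|_\infty^\vartheta\right)\,,\qquad\|w\|_\infty\le CE^{m/(N+m)}\,,\qquad0\le\tau\le\tau_\lambda\,.
\end{equation}
Put $Q_0:=2C_0/c_0$. We fix $\e_2$ small and $\tau_0$ large so that, on $[\tau_0,\tau_\lambda]$,
\begin{equation}\label{f11}
\e\le\e_1\quad\mbox{ and }\quad Q_0\,\eta\le\min\{c_0/4,\mu/2\}\,.
\end{equation}

\step{1}We claim that, after increasing $\tau_0$,
\begin{equation}\label{f12}
E(\tau)\ge c\,d\quad\mbox{ for all }\tau\ge\tau_0\,.
\end{equation}
Take $0\le\psi\in\mathcal C_c^\infty(\RR^N)$ equal to one on the support of $U(2)$, and let $\Phi_k(s):=\int\TT_ku_{\lambda_\star}(s)\psi$. By (S), (R), and the weak formulation, $\Phi_k\to s^\omega\|f\|_1$ in $\mathcal C^1([1/2,2])$ as $k\to\infty$. So $\Phi_k$ is increasing and $\Phi_k(1)\ge c$ for large $k=e^\tau$. For $\nu:=\lambda/\lambda_\star$ close to one, \eqref{e2} gives
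$$
\int w(\tau)\psi\ge\operatorname{sign}(\nu-1)\left(\nu\,\Phi_k(\nu^{p-2})-\Phi_k(1)\right)\ge|\nu-1|\,\Phi_k(1)\,,
$$
whence \eqref{f12}. In particular, $P>0$.

\step{2}Put $Q:=E/P$ and $\Gamma:=(E+Z)/P\ge Q$. By Lemma~\ref{le24}, $E\le Cd$ on bounded time intervals. As long as $Q>Q_0$, \eqref{f3} gives $E'\le-c_0E/2$. In view of \eqref{f12}, there is $\tau_1\in[\tau_0,\tau_0+C]$ with $Q(\tau_1)\le Q_0$. Since $P\le\|\chi\|_{m'}E$,
\begin{equation}\label{f13}
P(\tau_1)\asymp E(\tau_1)\asymp d\,.
\end{equation}
Wherever $Q\le2Q_0$, \eqref{f3}, \eqref{f4}, and \eqref{f11} give
$$
Q'\le C_0-c_0\Gamma+\eta Q\Gamma\le C_0-\frac{c_0}2\Gamma\le\frac{c_0}2(Q_0-Q)\,.
$$
Consequently, $Q\le Q_0$ on $[\tau_1,\tau_\lambda]$, and on any subinterval $[\tau,\tau']$,
\begin{equation}\label{f14}
\int_\tau^{\tau'}\Gamma\le Q_0(\tau'-\tau)+C\,,\qquad|(\log P)'-\mu|\le\eta\,\Gamma\,.
\end{equation}

\step{3}At time $\tau_\lambda$ we have $E\ge c$ by \eqref{f10}, and $E\le Q_0P\le E/2+C$ by \eqref{f2}. Thus $P(\tau_\lambda)\asymp1$. By \eqref{f11} and \eqref{f14}, $E\le Q_0P\le Ce^{-\mu(\tau_\lambda-\tau)/2}$ on $[\tau_1,\tau_\lambda]$. Then \eqref{f10} gives
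$$
\eta(\tau)\le C\left(e^{-c\tau}+e^{-c(\tau_\lambda-\tau)}\right)\,.
$$
Summing over intervals of unit length and using \eqref{f14} again, we find $\int_{\tau_1}^{\tau_\lambda}\eta\Gamma\le C$. Therefore $P(\tau_\lambda)\asymp P(\tau_1)e^{\mu(\tau_\lambda-\tau_1)}$ and, by \eqref{f13},
\begin{equation}\label{f15}
T_\lambda:=e^{\tau_\lambda}\asymp|\lambda-\lambda_\star|^{-1/\mu}\,.
\end{equation}

\step{4}Let $V_\lambda:=\TT_{T_\lambda}u_\lambda$. Choose the same $L$ for the tail solutions of all $u_\lambda$, $\lambda\le2\lambda_\star$. They all lie between zero and that of $u_{2\lambda_\star}$, and \eqref{e1} holds on $[1,T_\lambda]$ with uniform constants. As in Section~\ref{s5}, any sequence $\lambda\to\lambda_\star$ has a subsequence along which $V_\lambda(t)\to W(t)$ uniformly for $t\in(0,1]$, and then for all $t>0$, with $W\in\Sigma$. Since $\|W(1)-f\|_\infty=\e_2$, we have $W\notin\{0,U\}$.

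If $\lambda\searrow\lambda_\star$, then $W\ge U$ is of type (b) in Proposition~\ref{pr45}, and
$$
T_\lambda^\alpha M_\infty(u_\lambda)=M_\infty(V_\lambda)\longrightarrow M_\infty(W)\in(0,\infty)\,.
$$

If $\lambda\nearrow\lambda_\star$, then $W\le U$ is of type (a). Here $0\le V_\lambda\le\TT_{T_\lambda}u_{\lambda_\star}$. The right-hand side is at most $Ct^{-\alpha}$, and it converges in $L^1(\RR^N)$ at each time, by \eqref{e1} and Lemma~\ref{le32} for the tail solution. Hence $\|V_\lambda(T)\|_1\to\|W(T)\|_1$ for all $T>0$. Since $T^{-\omega}\|W(T)\|_1\to0$, Lemma~\ref{le32}(b) and \eqref{c1} show that, for large $T$ and then small $d$,
$$
\left|I_\infty(V_\lambda)-\|V_\lambda(T)\|_1\right|\le C\left(T^{-\omega}\|V_\lambda(T)\|_1\right)^\vartheta\|V_\lambda(T)\|_1\,.
$$
Letting $d\to0$ and then $T\to\infty$ gives
$$
T_\lambda^{-\omega}I_\infty(u_\lambda)=I_\infty(V_\lambda)\longrightarrow I_\infty(W)\in(0,\infty)\,.
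$$

Both types in Proposition~\ref{pr45} thus occur. Normalizing them by scaling defines $U^\pm$ and, with Proposition~\ref{pr43}, proves Theorem~\ref{th3}. As the sequence was arbitrary, the two limits above and \eqref{f15} give the power laws. Finally, $k_\lambda/T_\lambda$ has a positive limit along the subsequence. So $\TT_{k_\lambda}u_\lambda=\TT_{k_\lambda/T_\lambda}V_\lambda$ converges to the normalized rescaling of $W$, which is $U^+$ or $U^-$ whatever the subsequence. \qed

\appendix
\section{The unstable eigenvalue}

\begin{prop}\label{prA}
There are $\mu\in(0,\alpha)$ and a positive radial Lipschitz function $\chi$ solving \eqref{f1} in $\RR^N$, with $(1+|y|)|\nabla\chi|\le C\chi$ and $\chi\in L^{m'}(\RR^N)$ for all $m\in(1,m_\star)$. The field $J$ is Lipschitz continuous and vanishes at $y=0$ and for $|y|\ge R$.
\end{prop}

\pf In $(0,R)$, put
$$
a:=(p-1)|f'|^{p-2}\,,\qquad b:=q|f'|^{q-1}\,,\qquad\varrho(r):=\exp\int_0^r\frac{\beta s-b}a\,ds\,.
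$$
For radial $\chi$ we have $J=(a\chi'+b\chi)\,y/|y|$. By \eqref{d4}, $b/a$ is bounded, $r/a$ is bounded near $0$, and $\varrho(r)\to\infty$ as $r\to R$. For $\phi\in\mathcal C([0,R])$, define
$$
\mathcal I\phi(r):=r^{1-N}\int_0^rs^{N-1}\phi\,ds\,,\qquad\mathcal K\phi(r):=\varrho(r)\int_r^R\frac{\mathcal I\phi}{a\varrho}\,ds\,,
$$
so that
\begin{equation}\label{g1}
a\,(\mathcal K\phi)'=(\beta r-b)\,\mathcal K\phi-\mathcal I\phi\,.
\end{equation}

Near $R$ we have $\beta r-b\ge c$ and $b\le C(R-r)$. Hence $H:=\mathcal I\phi/(\beta r-b)$ satisfies $|H(r)-H(R)|\le C\|\phi\|_\infty(R-r)$ there. Moreover, $\mathcal K\phi(r)$ is the average of $H$ on $(r,R)$ for the probability measure $-\varrho(r)\,d(1/\varrho)$. The right-hand side of \eqref{g1} is therefore $O(\|\phi\|_\infty(R-r))$, and $|(\mathcal K\phi)'|\le C\|\phi\|_\infty$ near $R$ by \eqref{d4}. Away from $R$, the same bound follows directly from \eqref{g1}.

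Thus $\mathcal K$ is a compact operator on $\mathcal C([0,R])$ with Lipschitz values. It maps non-zero non-negative functions to functions which are positive on $[0,R]$. The Krein-Rutman theorem provides $\sigma>0$ and a positive $\chi$ with $\chi=\sigma\mathcal K\chi$, that is,
\begin{equation}\label{g2}
a\chi'+b\chi=\beta r\chi-\sigma\,\mathcal I\chi\,.
\end{equation}
The left-hand side vanishes at $0$ and $R$, and the right-hand side is Lipschitz continuous. Set $\mu:=\alpha-\sigma<\alpha$, and $\chi(r):=\chi(R)(r/R)^{-N+\sigma/\beta}$ for $r>R$. Then $J$ has the stated properties, and $\dv J=\beta\dv(y\chi)-\sigma\chi$ in $\RR^N$, which is \eqref{f1}.

To see that $\mu>0$, differentiate \eqref{d5}, with $f_1=f$, with respect to $\lambda$ at $\lambda=1$. The function $\Psi:=pf-(p-2)rf'$ is positive in $[0,R)$ and solves
$$
r^{1-N}(r^{N-1}a\Psi')'+(\beta r-b)\Psi'+\alpha\Psi=(2q-p)|f'|^q\quad\mbox{ in }(0,R)\,.
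$$
We have $\Psi(R)=0$, and $a\Psi'=2af'+(p-2)rg'$ tends to zero at both endpoints by \eqref{d3}. Multiplying by $r^{N-1}\chi$, integrating by parts twice, and using \eqref{g2}, we obtain
$$
\mu\int_0^Rr^{N-1}\Psi\chi\,dr=(2q-p)\int_0^Rr^{N-1}|f'|^q\chi\,dr>0\,.
$$
Hence $\mu>0$ and $\sigma<\alpha$. So $\chi$ decays faster than $r^{-N(1-1/m_\star)}$ and belongs to $L^{m'}(\RR^N)$. \qed

\end{document}
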